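\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A sharp almost Birkhoff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonlinear stability estimate for Birkhoff's theorem.
Locally, the distance of a spacetime from the exact solutions
described by that theorem is bounded above and below by constant
multiples of one number, formed from the stress tensor and the
aspherical part of the 1+1+2 kinematic variables. Matter and
asphericity may be present together. The constants are uniform across
all horizons and in the limit of zero mass, no derivatives are lost,
and neither the Weyl tensor nor the roundness of the sheets needs to be
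controlled. We then show that one Schwarzschild or Kottler metric
serves for a whole finite shell, which may cross a horizon.
\end{abstract}

\section{Birkhoff's theorem and its stability}

By the theorem of Jebsen and Birkhoff \cite{Jeb,Bir,HE}, spherical
symmetry leaves a vacuum gravitational field with no dynamics. Write
the field equations, with $8\pi G=c=1$, as
\be\label{efe}
R_{\mu\nu}=\Lambda g_{\mu\nu}+T_{\mu\nu}-\tfrac12Tg_{\mu\nu}.
\ee
A spherically symmetric solution with $T_{\mu\nu}=0$ is locally part of
the maximal extension of a Kottler metric
\be\label{kottler}
g_m=-f_m(r)\,dv^2+2\,dv\,dr+r^2g_{S^2},\qquad
f_m(r)=1-\frac{2m}{r}-\frac{\Lambda r^2}{3},
\ee
or, when $\Lambda>0$, possibly of the Nariai metric \cite{SW}. For
$\Lambda=0$ this is the Schwarzschild family. Recent local and global
refinements of the exact theorem are given in \cite{Tuu}.

Applications need to know what survives when the hypotheses hold only
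approximately. Goswami and Ellis studied almost spherical vacuum
spacetimes in \cite{GE1}, and exactly spherical spacetimes with a
little matter in \cite{GE2}. Both results are presented in \cite{EG},
and they were carried over to $f(R)$ gravity in \cite{NGD}. These
arguments use equations linearised about a background, and give no
bound on the distance between metrics. They assume that the aspherical
parts of the curvature are small, as well as those of the kinematic
variables. In \cite{EG} horizons and flat backgrounds are excluded, and
the combination of matter with asphericity is left open in \cite{GE2}.

Two other lines of work are related. The invariants of \cite{BVK,GPS}
recognise exactly when a geometry is that of Kerr, but we know of no
bound on the distance between metrics in terms of them. Dynamical
stability theorems such as \cite{HV,DHRT} start from data already
assumed close to a black hole. Our question is whether such closeness
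follows from approximate symmetry.

We answer it by an estimate of the form
\be\label{intro}
\|g-g'\|_{W^{n+1,p}}\le C\big(\|Y\|_{W^{n,p}}+\|T\|_{W^{n-1,p}}\big),
\qquad n\ge0,\quad 4<p<\infty .
\ee
Here $Y$ collects the aspherical kinematic variables, and $g'$ is an
exact solution constructed in the proof. It is a Kottler or Nariai
metric when the sheets have positive curvature. A reverse inequality
also holds, so the estimate is sharp. Its form is modelled on the
rigidity estimates for almost isometric maps \cite{FJM} and almost
umbilical surfaces \cite{DLM}.

Section \ref{sec:exact} writes the exact theorem as a closed
differential system. Section \ref{sec:almost} proves (\ref{intro}) and
its converse. Section \ref{sec:finite} passes from small neighbourhoods
to finite shells, and Section \ref{sec:exp} returns to the cosmological
question raised in \cite{EG}.

\section{Birkhoff's theorem as a closed system}\label{sec:exact}

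\subsection{The 1+1+2 splitting}

As in \cite{CB,Cla}, choose orthogonal unit vector fields $u$
(timelike) and $e$ (spacelike). The 2-planes orthogonal to both are
the \emph{sheets}. We do not require them to be tangent to surfaces.
Complete $e_0=u$, $e_1=e$ to an orthonormal frame $e_\mu$, with dual
coframe $\theta^\mu$. Indices $i,j,l$ take the values $0,1$, and
$A,B,C$ the values $2,3$. They are moved with
$\eta=\mathrm{diag}(-1,1,1,1)$. Our conventions are
\be\label{cartan}
d\theta^\mu=-\omega^\mu{}_\nu\wedge\theta^\nu,\qquad
\cR^\mu{}_\nu=d\omega^\mu{}_\nu+\omega^\mu{}_\lambda\wedge\omega^\lambda{}_\nu
=\tfrac12R^\mu{}_{\nu\rho\sigma}\theta^\rho\wedge\theta^\sigma .
\ee
Split the connection forms as
\be\label{split}
\omega^0{}_1=\beta,\qquad \omega^2{}_3=\psi,\qquad
\omega^A{}_i=w_i\theta^A+Y^A{}_i,\qquad Y^A{}_i(e_A)=0 .
\ee
In the notation of \cite{Cla,EG}, $w_0=\frac13\Theta-\frac12\Sigma$ and
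$w_1=\frac12\phi$. The components of $Y$ are four sheet vectors, two
shears and two twists:
\be\label{Y}
Y=\big[\,\mathcal A_a,\ \Sigma_a+\varepsilon_{ab}\Omega^b,\ \alpha_a,\ a_a;
\ \ \Sigma_{ab},\ \zeta_{ab};\ \ \Omega,\ \xi\,\big].
\ee
They all vanish if the sheets are tangent to the orbits of a spherical
symmetry. We also put
\be\label{defs}
\begin{gathered}
w=w_i\theta^i,\qquad |w|^2=w_1^2-w_0^2,\qquad K=d\psi(e_2,e_3),\\
\kappa=K-|w|^2,\qquad s=\tfrac12(\kappa-\Lambda).
\end{gathered}
\ee
The function $K$ does not depend on the choice of $e_2,e_3$. When the
sheets form surfaces, it is their Gaussian curvature.

\subsection{The vacuum LRS-II system}\label{sec:system}

For the moment regard $\Phi=(\theta^\mu;\beta,\psi,w_0,w_1;K)$ as a
list of independent unknowns, with $w,\kappa,s$ as abbreviations.
Consider the equations
\begin{subequations}\label{sys}
\begin{align}
d\theta^0&=-\beta\wedge\theta^1,&
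d\theta^1&=-\beta\wedge\theta^0,\label{sa}\\
d\theta^2&=-\psi\wedge\theta^3+w\wedge\theta^2,&
d\theta^3&=\psi\wedge\theta^2+w\wedge\theta^3,\label{sb}\\
d\beta&=\kappa\,\theta^0\wedge\theta^1,&
d\psi&=K\,\theta^2\wedge\theta^3,\label{sc}\\
dw_0&=w_1\beta-w_0w-s\theta^0,&
dw_1&=w_0\beta-w_1w+s\theta^1,\label{sd}\\
dK&=-2Kw.\label{se}
\end{align}
\end{subequations}
These are the equations of a locally rotationally symmetric vacuum of
class II \cite{GE1}, written with differential forms. We abbreviate
them as $d\Phi=Q(\Phi)$. The map $Q$ is polynomial, so nothing in it
becomes singular at a horizon or at zero mass.

The system is formally integrable: if $Q(\Phi)$ is differentiated by
the Leibniz rule, and $Q(\Phi)$ is then substituted for $d\Phi$, the
result vanishes identically. We write this as
\be\label{formal}
Q'(\Phi)\,Q(\Phi)=0 .
\ee
To check it, note that the substitution gives
\be\label{cons}
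\begin{gathered}
dw=0,\qquad d\kappa=-(3\kappa-\Lambda)w,\\
d(\theta^0\wedge\theta^1)=0,\qquad
d(\theta^2\wedge\theta^3)=2w\wedge\theta^2\wedge\theta^3 .
\end{gathered}
\ee
With these, the right sides of (\ref{sa}), (\ref{sb}), (\ref{sc}) and
(\ref{se}) are seen to be closed. In the derivatives of the right
sides of (\ref{sd}) the terms containing $\beta$ cancel. What remains
is $w_1$, respectively $w_0$, times
$\big(\kappa+s-\frac12(3\kappa-\Lambda)\big)\theta^0\wedge\theta^1=0$.

Call a smooth solution of (\ref{sys}) in which the $\theta^\mu$ form a
coframe a \emph{Birkhoff solution}. Its metric is
$\eta_{\mu\nu}\theta^\mu\theta^\nu$. By (\ref{sa}) and (\ref{sb}) its
connection is (\ref{split}) with $Y=0$, and its curvature is
\[
\cR^0{}_1=\kappa\,\theta^0\wedge\theta^1,\qquad
\cR^2{}_3=\kappa\,\theta^2\wedge\theta^3,\qquad
\cR^A{}_i=s\,\theta_i\wedge\theta^A .
\]
Hence $R_{\mu\nu}=(\kappa-2s)\eta_{\mu\nu}=\Lambda\eta_{\mu\nu}$.
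Locally $w=d\log r$, with $r$ constant along the sheets. Equations
(\ref{sa}) and (\ref{sb}) then say that the metric is a warped product
$h+r^2\gamma$ of two 2-metrics. The curvature of $\gamma$ is $Kr^2$,
which is constant by (\ref{se}).

If $K>0$ we take $r=K^{-1/2}$, so that $\gamma$ is a unit sphere
metric. By (\ref{cons}),
\be\label{mass}
m=\tfrac12r^3\big(\kappa-\tfrac13\Lambda\big)\ \text{ is constant},
\qquad r^2|w|^2=f_m(r).
\ee
The classical theorem \cite{HE,SW} therefore takes the following form.
\begin{quote}
{\bf Birkhoff Theorem}: {\it A Birkhoff solution with $K>0$ is locally
isometric to part of a maximally extended Kottler spacetime or of the
Nariai spacetime.}
\end{quote}
The solutions with $K=0$ and $K<0$ are the plane and hyperbolic
counterparts.

\section{Almost Birkhoff: asphericity and matter together}
\label{sec:almost}

The proof has three steps. We show that (\ref{sa})--(\ref{sd}) hold
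approximately. We then recover (\ref{se}), which takes the place of an
assumption that the sheets are round. Finally we correct the
approximate solution to an exact one.

\subsection{Almost spherical and almost empty spacetimes}

Fix an integer $n\ge0$ and an exponent $4<p<\infty$. Let $B$ be the
unit ball in $\mathbb R^4$, and let $\|\cdot\|_j$ be the norm of
$W^{j,p}(B)$. For $j<0$ this space is the dual of $W_0^{-j,p'}(B)$.
Forms and metrics are measured by their coordinate components, and $T$
by its frame components. We take the frame to be smooth on $\bar B$,
and normalise it by
\be\label{norm}
\|\theta-dx\|_{n+1}+|\Lambda|\le\delta,
\ee
where $\delta=\delta(n,p)>0$ will be fixed in the proof. Throughout
this section the constants $C$ depend only on $n$ and $p$.

Condition (\ref{norm}) only fixes the size of the neighbourhood. At any
point of any spacetime, choose coordinates $y$ centred there with
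$\theta=dy$ at that point. Put $y=\ell x$ and use $\ell$ as the unit
of length. The left side of (\ref{norm}) is then $O(\ell^{1-4/p})$. For
$n=0$ the admissible $\ell$ depends only on $\Lambda$ and on an $L^p$
bound for the first derivatives of the frame.

We measure the failure of Birkhoff's hypotheses by
\be\label{eps}
\eps=\|Y\|_n+\|T\|_{n-1}.
\ee
For $n=0$, in the original units,
$\eps\le C(\ell\sup|Y|+\ell^2\sup|T|)$. So $\eps$ is small whenever
the variables (\ref{Y}) and the matter are small pointwise, as they are
taken to be in \cite{EG}.

\subsection{Analytic tools}

We need the product estimates
\be\label{prod}
\begin{aligned}
\|fh\|_j&\le C\|f\|_{n+1}\|h\|_j\qquad(n-1\le j\le n+1),\\
\|fh\|_{n-1}&\le C\|f\|_n\|h\|_n .
\end{aligned}
\ee
For nonnegative orders they hold because $W^{j,p}$ is an algebra
contained in $L^\infty$ when $j\ge1$. For order $-1$ they follow by
duality from H\"older's inequality and the embedding
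$W_0^{1,p'}\subset L^q$, $1/q=3/4-1/p$, since $p>4$.

The connection forms are linear in $\partial\theta$, with coefficients
rational in $\theta$. So there is a $\delta_0(n,p)>0$ such that, on the
set $\|\theta-dx\|_{n+1}\le\delta_0$, the maps
\be\label{lip}
\theta\mapsto(\omega,w_i,Y)\in W^{n,p},\qquad
\theta\mapsto(R_{\mu\nu\rho\sigma},K,T)\in W^{n-1,p}
\ee
are Lipschitz. Under (\ref{norm}) all these quantities, and hence
$\eps$, are bounded by $C\delta$.

We also use the regularised Poincar\'e operator. Fix
$0\le\varphi\in C_0^\infty(B)$ with integral $1$, and write
$\av f=\int\varphi f\,dx$. By \cite[Section 3]{CM} there is a linear
operator $P$ on forms, lowering the degree by one, that is bounded from
$W^{j,q}(B)$ to $W^{j+1,q}(B)$ for every integer $j$ and every
$1<q<\infty$. For functions $f$, and forms $\alpha$ of positive degree,
it satisfies
\be\label{hom}
P\,df=f-\av f,\qquad dP\alpha+P\,d\alpha=\alpha .
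\ee

We write $O_j(\eps)$ for a quantity with $\|\cdot\|_j\le C\eps$, and
$\approx$ for equality up to $O_{n-1}(\eps)$. By (\ref{prod}), a
relation $\approx$ may be multiplied by anything bounded in
$W^{n+1,p}$, such as the frame or coframe. Also, an $O_n(\eps)$ term
times a connection coefficient is $\approx0$. We shall never multiply a
relation $\approx$ by a connection coefficient.

\subsection{The field equations}\label{sec:field}

Inserting (\ref{split}) in the first of equations (\ref{cartan}) gives
\begin{align*}
d\theta^i+\omega^i{}_j\wedge\theta^j&=Y^{Ai}\wedge\theta_A,\\
d\theta^A+\omega^A{}_B\wedge\theta^B-w\wedge\theta^A&=-Y^A{}_i\wedge\theta^i .
\end{align*}
Thus (\ref{sa}) and (\ref{sb}) hold up to $O_n(\eps)$. In the curvature
forms every term containing $Y$ is $\approx0$, and so
\be\label{curv}
\cR^0{}_1\approx d\beta,\qquad
\cR^2{}_3\approx d\psi-|w|^2\theta^2\wedge\theta^3,\qquad
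\cR^A{}_i\approx\chi_i\wedge\theta^A,
\ee
where $\chi_i=\chi_{i\mu}\theta^\mu=dw_i-w_j\omega^j{}_i+w_iw$. The
second relation gives $R_{2323}\approx\kappa$. The third gives
\be\label{comp}
R_{Aijl}\approx0,\quad R_{AiBj}\approx-\chi_{ij}\delta_{AB},\quad
R_{AiBC}\approx\chi_{iB}\delta_{AC}-\chi_{iC}\delta_{AB}.
\ee
With $\kappa_1=R^0{}_{101}$, the Ricci tensor is therefore
\[
R_{iB}\approx-\chi_{iB},\qquad
R_{ij}\approx\kappa_1\eta_{ij}-2\chi_{ij},\qquad
R_{AB}\approx(\kappa-\chi^i{}_i)\delta_{AB}.
\]
Now $R_{\mu\nu}\approx\Lambda\eta_{\mu\nu}$ by (\ref{efe}). These three
relations yield in turn
\[
\chi_{iB}\approx0,\qquad
\chi_{ij}\approx\tfrac12(\kappa_1-\Lambda)\eta_{ij},\qquad
\kappa_1\approx\kappa .
\]
Hence $\chi_i\approx s\theta_i$, which is (\ref{sd}) up to
$O_{n-1}(\eps)$.

By (\ref{comp}) and pair symmetry, $R_{01Ai}\approx0$ and
$R_{23Ai}\approx0$. The cyclic identity gives
$R_{0123}=R_{2031}-R_{3021}\approx0$. It follows that
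$\cR^0{}_1\approx\kappa\,\theta^0\wedge\theta^1$ and
$\cR^2{}_3\approx\kappa\,\theta^2\wedge\theta^3$. By (\ref{curv}),
equations (\ref{sc}) also hold up to $O_{n-1}(\eps)$.

\subsection{The curvature of the sheets}\label{sec:round}

Deriving (\ref{se}) directly from the Bianchi identities would produce
products of the curvature with $Y$, which we cannot estimate when
$n=0$. Instead we find two complementary 2-forms that are almost
closed, and that remain so when multiplied by a rescaling of $K$.

The approximate equations (\ref{sa}) and (\ref{sd}) give $dw\approx0$.
Put $\rho=Pw$. By (\ref{hom}),
\be\label{rho}
w-d\rho=P\,dw=O_n(\eps),\qquad \|\rho\|_{n+1}\le C\delta .
\ee
Define
\[
k=e^{2\rho}K,\qquad \sigma_1=\theta^0\wedge\theta^1,\qquad
\sigma_2=e^{-2\rho}\theta^2\wedge\theta^3 .
\]
The approximate equations (\ref{sa}) and (\ref{sb}), together with
(\ref{rho}) and $w\wedge\sigma_1=0$, show that
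\be\label{closed}
d\sigma_1,\quad d\sigma_2,\quad d(e^{2\rho}\sigma_1)\quad
\text{are all }O_n(\eps).
\ee
Next let $\nu=-w_0\theta^1-w_1\theta^0$. Then
$w\wedge\nu=|w|^2\sigma_1$, and the approximate equations (\ref{sa})
and (\ref{sd}) give $d\nu\approx(2s-|w|^2)\sigma_1$. Using
$2s+|w|^2=K-\Lambda$, (\ref{rho}) and the approximate equation for
$d\psi$, we obtain
\[
k\sigma_1\approx d(e^{2\rho}\nu)+\Lambda e^{2\rho}\sigma_1,\qquad
k\sigma_2\approx d\psi .
\]
Apply $d$ to both relations and use (\ref{closed}). Since
$|\av k|\le C\delta$, the function $z=k-\av k$ satisfies
\be\label{two}
d(z\sigma_1)=O_{n-2}(\eps),\qquad d(z\sigma_2)=O_{n-2}(\eps).
\ee

The forms $\sigma_1,\sigma_2$ differ from $dx^0\wedge dx^1$,
$dx^2\wedge dx^3$ by at most $C\delta$ in $W^{n+1,p}$. Writing
\[
dz\wedge dx^0\wedge dx^1=d(z\sigma_1)+d\big(z\,(dx^0\wedge dx^1-\sigma_1)\big)
\]
and using (\ref{prod}), we get
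\[
\|\partial_2z\|_{n-2}+\|\partial_3z\|_{n-2}\le C\eps+C\delta\|z\|_{n-1}.
\]
The second of equations (\ref{two}) gives the same bound for
$\partial_0z$ and $\partial_1z$. As $z=P\,dz$, it follows that
$\|z\|_{n-1}\le C\eps+C\delta\|z\|_{n-1}$. For small $\delta$ the last
term is absorbed, and $z\approx0$.

The function $\tilde K=\av k\,e^{-2\rho}$ therefore satisfies
\be\label{Ktilde}
K\approx\tilde K,\qquad \|\tilde K\|_{n+1}\le C\delta,\qquad
d\tilde K+2\tilde Kw=O_n(\eps).
\ee

\subsection{Construction of the exact solution}\label{sec:fix}

We use a fixed point argument that goes back to Kuranishi \cite{Kur}.
For its use in solving systems $d\Phi=Q(\Phi)$ that obey
(\ref{formal}), see \cite{SS}. Here it has to be carried out in norms
adapted to the different regularities of the unknowns.

Write $\Gamma=(\beta,\psi,w_0,w_1)$. For a list of forms
$\Psi=(\Psi_\theta;\Psi_\Gamma;\Psi_K)$ and a constant $\lambda\ge1$,
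set
\begin{align*}
|\Psi|_+&=\|\Psi_\theta\|_{n+1}+\lambda\|\Psi_\Gamma\|_n
 +\lambda^2\|\Psi_K\|_{n+1},\\
|\Psi|_-&=\|\Psi_\theta\|_n+\lambda\|\Psi_\Gamma\|_{n-1}
 +\lambda^2\|\Psi_K\|_n .
\end{align*}
Then $|P\Psi|_+\le C|\Psi|_-$, with $C$ independent of $\lambda$. Let
$\mathcal N$ be the convex set
$\|\theta-dx\|_{n+1}+\|\Gamma\|_n+\|K\|_{n+1}\le\delta_1$, where
$|\Lambda|\le\delta_1\le\min(1,\delta_0)$.

The expression $Q'(\Phi)\Psi$ is a sum of terms, each obtained by
replacing one factor in a monomial of $Q$ by the matching entry of
$\Psi$. Up to signs, this describes both the derivative of $Q$ and the
Leibniz expression in (\ref{formal}), and the next estimates apply to
both. Apart from factors of $\theta$, a monomial of $Q_\theta$ consists
of one $\Gamma$. A monomial of $Q_\Gamma$ consists of $K$, of
$\Lambda$, or of two $\Gamma$'s. A monomial of $Q_K$ consists of $K$
and one $\Gamma$. For $\Phi\in\mathcal N$, (\ref{prod}) thus gives
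\begin{align*}
\|(Q'\Psi)_\theta\|_n&\le C\|\Psi_\Gamma\|_n+C\delta_1\|\Psi_\theta\|_{n+1},\\
\|(Q'\Psi)_\Gamma\|_{n-1}&\le C\|\Psi_K\|_{n+1}
 +C\delta_1\big(\|\Psi_\theta\|_{n+1}+\|\Psi_\Gamma\|_n\big),\\
\|(Q'\Psi)_K\|_n&\le C\delta_1\big(\|\Psi_\theta\|_{n+1}
 +\|\Psi_\Gamma\|_n+\|\Psi_K\|_{n+1}\big).
\end{align*}
So $|Q'\Psi|_-\le C(\lambda^{-1}+\delta_1\lambda^2)|\Psi|_+$. We fix
$\lambda$ large and then $\delta_1$ small, depending only on $n$ and
$p$, so that
\be\label{half}
|PQ'(\Phi)\Psi|_+\le\tfrac12|\Psi|_+\qquad(\Phi\in\mathcal N).
\ee

Let $\tilde\Phi=(\theta;\Gamma;\tilde K)$ be formed from the given
spacetime and (\ref{Ktilde}). It is smooth on $\bar B$. By Sections
\ref{sec:field} and \ref{sec:round}, its error
$E=d\tilde\Phi-Q(\tilde\Phi)$ has $|E|_-\le C\eps$. Consider the map
\be\label{map}
\Phi\longmapsto\tilde\Phi-P\,d\tilde\Phi+PQ(\Phi).
\ee
It moves $\tilde\Phi$ by $-PE$. For small $\delta$, the closed ball of
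radius $2|PE|_+$ about $\tilde\Phi$ lies in $\mathcal N$. By
(\ref{half}), the map is a contraction of that ball into itself. Its
fixed point $\Phi'=(\theta';\Gamma';K')$ obeys
\be\label{close}
|\Phi'-\tilde\Phi|_+\le C\eps .
\ee

The fixed point is smooth on $\bar B$. Indeed $\theta'$ and $K'$ are
bounded, so if $\Gamma'\in L^q$ with $q\ge p$, the fixed point equation
puts $\Gamma'$ in $W^{1,q/2}$. Sobolev embedding then lowers $1/q$ by
at least $1/4-1/p$ at each step, until $\Gamma'$ lies in every $L^q$
with $q<\infty$. Then $\Phi'\in W^{1,p}$. From there on the spaces are
algebras, and each use of the equation gains a derivative.

We now show that $E'=d\Phi'-Q(\Phi')$ vanishes. By (\ref{hom}),
$\tilde\Phi-P\,d\tilde\Phi$ is closed, and so
\[
d\Phi'=dPQ(\Phi')=Q(\Phi')-P\,dQ(\Phi').
\]
By (\ref{formal}),
$dQ(\Phi')=Q'(\Phi')\big(Q(\Phi')+E'\big)=Q'(\Phi')E'$. Hence
\[
E'=-PQ'(\Phi')E' .
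\]
Since $E'$ is smooth, $|E'|_+$ is finite, and (\ref{half}) forces
$E'=0$. Thus $\Phi'$ is a Birkhoff solution.

Finally we find the sign of $K'$. The last component of the fixed point
equation now reads $K'=\av{\tilde K}+P\,dK'$, so
$\av{K'}=\av{\tilde K}$. By (\ref{se}) the sign of $K'$ is constant on
$B$. It is therefore the sign of $\av k$, which is positive if $K>0$.

\subsection{The almost Birkhoff theorem}

A converse follows from (\ref{lip}). For any Birkhoff solution with the
same $\Lambda$ and with $\|\theta'-dx\|_{n+1}\le\delta_0$, both $Y$ and
$T$ vanish. Hence $\eps\le C\|\theta-\theta'\|_{n+1}$. Also, a Killing
vector $X$ of $g'$ satisfies $\mathcal L_Xg=\mathcal L_X(g-g')$, which
is estimated by (\ref{prod}). With (\ref{close}), this completes the
proof of the following result.

\begin{quote}
{\bf Sharp Almost Birkhoff Theorem}: {\it Let $n\ge0$ be an integer and
$4<p<\infty$. There are positive constants $\delta,\delta_0,C$,
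depending only on $n$ and $p$, with the following property. Let $g$ be
a smooth solution of (\ref{efe}) on $\bar B$, with any stress tensor
and with a 1+1+2 frame normalised by (\ref{norm}). Define $\eps$ by
(\ref{eps}).
\begin{enumerate}
\item[(i)] There is a Birkhoff solution on $B$ with the same $\Lambda$,
whose coframe $\theta'$ and metric $g'$ satisfy
\[
\|\theta-\theta'\|_{n+1}+\|g-g'\|_{n+1}\le C\eps .
\]
\item[(ii)] If $K>0$, then $g'$ is locally part of a maximally extended
Kottler spacetime or of the Nariai spacetime.
\item[(iii)] Every Killing vector $X$ of $g'$ satisfies
$\|\mathcal L_Xg\|_n\le C\eps\|X\|_{n+1}$.
\item[(iv)] Every Birkhoff solution with the same $\Lambda$ and with
$\|\theta'-dx\|_{n+1}\le\delta_0$ satisfies
$\|\theta-\theta'\|_{n+1}\ge\eps/C$.
\end{enumerate}}
\end{quote}

Part (iii) applies in particular to the extra Killing vector of
Birkhoff's theorem, whatever its causal character. The proof never
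divides by $f_m$, $f_m'$ or $m$. So the same constants serve at event
and cosmological horizons, at bifurcation spheres, at degenerate
horizons, and in the Nariai and flat limits. Uniformity in $m$ matters
for weak fields, since it ensures that $\eps\ll m/r$ gives an error
small compared with the Newtonian potential.

The theorem extends to coframes that are merely in $W^{n+1,p}$, and so,
with $n=0$, to the $C^2$ spacetimes of \cite{EG}. Approximate $\theta$
by smooth coframes, define their stress tensors by (\ref{efe}), and
note that $\eps$ and $\av k$ are continuous by (\ref{lip}). This gives
the same conclusions with $\delta$ halved and $C$ enlarged. If such a
coframe has $\eps=0$, parts (i) and (iii) hold with any positive number
in place of $\eps$.

\subsection{Sharpness}

By (iv), the linear rate is optimal, and no weaker norms of $Y$ and $T$
could control $\theta-\theta'$ in $W^{n+1,p}$. The converse can also be
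stated for metrics alone. Let $g$ be close in $W^{n+1,p}$ to a Birkhoff
solution $g'$ with $\|\theta'-dx\|_{n+1}\le\delta_0/2$.
Orthonormalising the frame of $g'$ with respect to $g$ gives a
splitting with $\eps\le C\|g-g'\|_{n+1}$.

None of the three groups of variables in (\ref{Y}) can be omitted. For
each group there is a vacuum solution in which the other two vanish,
but which is not a Birkhoff solution on any open set.
\begin{itemize}
\item \emph{Vectors.} The C-metric is conformal to a product of two
2-metrics, so its shears and twists vanish. It has only two independent
Killing vectors.
\item \emph{Shears.} In a Kasner metric with three distinct exponents,
with $e$ along an axis, only $\Sigma_{ab}$ is nonzero. There is no
rotational isotropy.
\item \emph{Twists.} In the static frame of the NUT metric every sheet
vector and tensor vanishes, and $K>0$ for small NUT parameter. But
${}^*R^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}$ is nonzero on a dense
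set, whereas it vanishes for Birkhoff solutions. So the smallness of
the twists, which \cite{EG} uses but does not list in its definition of
almost spherical symmetry, has to be assumed.
\end{itemize}

On the other hand, the conditions of \cite{EG} on the Weyl variables
$\mathcal E_a$, $\mathcal H_a$, $\mathcal E_{ab}$, $\mathcal H_{ab}$,
on the roundness vector $Z^a$, and on the gradients of the matter are
not needed. Dropping them admits more spacetimes. Consider the vacuum
plane wave
\[
-dt^2+dz^2+L^2\big(e^{2b}dx^2+e^{-2b}dy^2\big),\qquad
b=\tau^{3/2}\sin\frac{t-z}{\tau},
\]
where $L(t-z)$ solves $L''+b'^2L=0$ with $L(0)=1$, $L'(0)=0$. For $n=0$
and $\tau\to0$ it satisfies (\ref{norm}) with $\eps=O(\tau^{1/2})$,
although $\mathcal E_{ab}$ has amplitude of order $\tau^{-1/2}$.

\section{One mass out to finite infinity}\label{sec:finite}

The region of interest around a star or black hole is a shell, bounded
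on the outside by a `finite infinity' \cite{EG}. We now show that the
local solutions can be joined into one Kottler metric on such a region.

\subsection{The domain}\label{sec:domain}

Let $D$ be a compact, connected and simply connected domain with smooth
boundary. The main example is $[0,t_1]\times[r_1,r_2]\times S^2$ with
its corners rounded. Let $u$ and $e$ be given near $D$. Cover $D$ by
finitely many unit coordinate balls $B_I$, each with a chart and a
frame $(u,e,e_2,e_3)$ that are smooth on its closure and satisfy
(\ref{norm}). We require each $B_I\cap D$ to be nonempty and connected,
and each $B_I\cap B_J$ to be connected or empty. For a small enough
unit of length, normal balls of the Riemannian metric $g+2u\otimes u$
give such a cover.

Let $\eps$ be the largest of the numbers (\ref{eps}) for these balls.
We assume that, for some $c_0>0$ and on every ball,
\be\label{hyp}
\av K\ge c_0,\qquad w_1-w_0\ge c_0 .
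\ee
The first condition holds if $K\ge c_0$. The second says that the
sheets contract along the ingoing null direction $u-e$. The spheres of
(\ref{kottler}) do so for all $r>0$, on both sides of every horizon.
From now on constants may also depend on $c_0$, $D$ and the charts, and
$\eps$ is assumed small in terms of these.

\subsection{Local Eddington--Finkelstein coordinates}

Let $\Phi_I$ be the Birkhoff solution constructed on $B_I$, and $g_I$
its metric. By (\ref{Ktilde}) and (\ref{close}),
$K_I-K=O_{n-1}(\eps)$, so $\av{K_I}\ge c_0/2$. By (\ref{se}),
$d\log K_I$ is bounded in $L^p$. Hence $K_I$ and $r_I=K_I^{-1/2}$ lie
between positive constants.

We shall use an elementary estimate. If a vector valued function
satisfies $dz=Az+b$ on a ball, with $\|A\|_n\le C$, then
\be\label{gain}
\|z\|_{n+1}\le C\big(\|z\|_n+\|b\|_n\big).
\ee
For $n\ge1$ this is the algebra property. For $n=0$ it follows from
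$\|z\|_{L^\infty}\le t\|z\|_1+C_t\|z\|_0$ with $t$ small.

Applied to (\ref{sd}), this shows that the functions $w_i$ of $\Phi_I$
are bounded in $W^{n+1,p}$, and so uniformly H\"older continuous. They
are within $C\eps$ in $L^p$ of the given $w_i$. Hence they too satisfy
$w_1-w_0\ge c_0/2$.

In the rest of this subsection all quantities belong to $\Phi_I$. Put
$q=r(w_1-w_0)$. From (\ref{sys}),
\[
dq=-q\beta+rs(\theta^0+\theta^1),\qquad
d(\theta^0+\theta^1)=-\beta\wedge(\theta^0+\theta^1).
\]
So $(\theta^0+\theta^1)/q$ is closed, and there is a function $v$ on
$B_I$ with
\be\label{vr}
dv=(\theta^0+\theta^1)/q,\qquad dr=rw .
\ee
By (\ref{mass}), $2\,dr-f_m\,dv=q(\theta^1-\theta^0)$. Therefore
$-f_m\,dv^2+2\,dv\,dr=-(\theta^0)^2+(\theta^1)^2$.

For the angles, consider the matrix of 1-forms
\[
\cM=\begin{pmatrix}0&-\theta^2/r&-\theta^3/r\\
\theta^2/r&0&\psi\\ \theta^3/r&-\psi&0\end{pmatrix}.
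\]
Equations (\ref{sb}) and (\ref{sc}) give $d\cM+\cM\wedge\cM=0$. So
$dG=G\cM$ has a solution $G:B_I\to O(3)$. Calling its columns
$y,G_2,G_3$, we have
\be\label{dy}
dy=(G_2\theta^2+G_3\theta^3)/r .
\ee
Thus the map $F_I=(v_I,r_I,y_I)$ into $\mathbb R\times(0,\infty)\times
S^2$ satisfies $F_I^*g_{m_I}=g_I$. Both $G_I$ and $dF_I$ are bounded in
$W^{n+1,p}$.

\subsection{Joining the local solutions}

The following estimates hold on compact subsets of an overlap
$B_I\cap B_J$. The two given frames differ there by an $O(2)$ valued
function acting on the sheets, which is bounded in $W^{n+1,p}$. Apply
the same transformation to $\Phi_J$ and to the last two columns of
$G_J$. This preserves (\ref{sys}) and leaves $F_J$ unchanged. By
(\ref{close}) we then have
\[
\theta_I-\theta_J=O_{n+1}(\eps),\qquad
\Gamma_I-\Gamma_J=O_n(\eps),\qquad K_I-K_J=O_{n-1}(\eps).
\]

We improve the last two estimates. By (\ref{se}),
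$d\log(K_I/K_J)=O_n(\eps)$, so $K_I/K_J$ is a constant plus
$O_{n+1}(\eps)$. Testing $K_I-K_J$ against a fixed bump function shows
that the constant is $1+O(\eps)$. Hence $K_I-K_J$ and $r_I-r_J$ are
$O_{n+1}(\eps)$. Subtracting the two copies of (\ref{sd}) and applying
(\ref{gain}) shows that the functions $w_i$ also differ by
$O_{n+1}(\eps)$. Now (\ref{mass}) and (\ref{vr}) give, with constants
$a_{IJ}$,
\[
\begin{gathered}
m_I-m_J=O(\eps),\qquad r_I-r_J=O_{n+2}(\eps),\\
v_I-v_J-a_{IJ}=O_{n+2}(\eps).
\end{gathered}
\]
Moreover $d(G_IG_J^{-1})=G_I(\cM_I-\cM_J)G_J^{-1}=O_n(\eps)$. So
$G_I=U_{IJ}G_J+O_{n+1}(\eps)$ for a constant $U_{IJ}\in O(3)$. With
(\ref{dy}) this yields $y_I=U_{IJ}y_J+O_{n+2}(\eps)$.

The group $\mathbb R\times O(3)$ acts by isometries of every $g_m$, and
it has a bi-invariant distance. We have found elements
$\gamma_{IJ}=(a_{IJ},U_{IJ})$ of this group such that
\[
F_I=\gamma_{IJ}F_J+O_{n+2}(\eps),
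\]
and we may take $\gamma_{JI}=\gamma_{IJ}^{-1}$. Evaluating $v$ and $G$
at a point of a triple overlap shows that
$\gamma_{IJ}\gamma_{JL}\gamma_{LI}$ is within $C\eps$ of the identity.

The nerve of the cover $\{B_I\cap D\}$ is simply connected, because $D$
is simply connected and the members of the cover are connected. Compose
each $F_I$ with a group element so that $\gamma_{IJ}$ is the identity
along a spanning tree of the nerve. Any other edge closes a loop with
the tree, and that loop contracts across a finite number of triangles
depending only on the cover. So every $\gamma_{IJ}$ is now within
$C\eps$ of the identity, and $F_I-F_J=O_{n+2}(\eps)$ along every edge.
Also, every $m_I$ is within $C\eps$ of $m=m_1$.

Take a partition of unity $h_I\in C_0^\infty(B_I)$ on $D$, and define
$F=(v,r,y)$ by
\[
v=\sum h_Iv_I,\qquad r=\sum h_Ir_I,\qquad
y=\frac{\sum h_Iy_I}{|\sum h_Iy_I|}.
\]
Choose slightly smaller balls $B_I'\Subset B_I$ that still cover $D$.
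On $D\cap B_I'$ we have $F-F_I=O_{n+2}(\eps)$, and so
$F^*g_m-g_I=O_{n+1}(\eps)$. In particular $F^*g_m$ is nondegenerate,
and $F$ is a local diffeomorphism. The inverse of $dF$, and hence the
vector field $F^*\partial_v$, is bounded in $W^{n+1,p}$. Since
$g-g_I=O_{n+1}(\eps)$, we arrive at the following statement.

\begin{quote}
{\bf Almost Birkhoff Theorem on a finite domain}: {\it Let $D$ and its
cover be as in Section \ref{sec:domain}, and assume (\ref{hyp}). There
are $\eps_0,C>0$, depending only on $n,p,c_0,D$ and the charts, such
that the following holds if $\eps\le\eps_0$. There are a constant $m$
and a local diffeomorphism
$F=(v,r,y):D\to\mathbb R\times(0,\infty)\times S^2$ with
\[
\|g-F^*g_m\|_{W^{n+1,p}(D)}\le C\eps .
\]
The nowhere vanishing vector field $X=F^*\partial_v$ satisfies
\[
\|\mathcal L_Xg\|_{W^{n,p}(D)}+\sup_D|g(X,X)+f_m(r)|\le C\eps .
\]}
\end{quote}

One almost Killing vector thus covers the whole domain. It is timelike
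where $f_m>C\eps$, spacelike where $f_m<-C\eps$, and smooth across the
horizon in between.

\subsection{The solar system}

Suppose a spherical system of size $\ell$ contains diffuse matter whose
stress components are at most $\mu$. Then $Y=0$, and with $n=1$ we have
$\eps\le C\mu\ell^2$. As $W^{2,p}\subset C^1$, the metric and the
connection differ pointwise from those of a Kottler solution by
$O(\mu\ell^2)$. The Killing equation holds to the same order. The
corresponding estimate in \cite{GE2,EG} bounds the \emph{square} of the
Killing defect by the density, so the rate improves from $\mu^{1/2}$ to
$\mu$.

For a dark matter density of $7\times10^{-22}\,\mathrm{kg\,m^{-3}}$ and
$\ell=10^{13}\,$m, the number $8\pi G\mu\ell^2/c^2$ is about
$10^{-21}$. The solar value of $2m/r$ at that radius is
$3\times10^{-10}$. We have not evaluated $C$ or $\delta$, so these
figures indicate scales and are not numerical error bounds.

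\section{Local systems and the cosmic expansion}\label{sec:exp}

Ellis and Goswami \cite{EG} ask whether dark matter that shares in the
Hubble flow could tie the solar system to the expansion of the
universe. The results above limit any such effect on the metric,
whatever the motion or equation of state of the matter. If the stress
tensor is of cosmological size $H^2$, the departure from a Kottler
metric is at most of order $(H\ell)^2$, plus the asphericity. A term of
order $H\ell$ can occur in the velocity of the matter, but the expansion
leaves no such term in the metric once suitable coordinates are used.
This scaling is familiar from particular models \cite{CFV,CG}. Here it
follows from the field equations without a choice of model.

Our theorems concern a region in which $Y$ and $T$ are known to be
small. They do not say that these quantities stay small under
evolution, and the constant in Section \ref{sec:finite} depends on the
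extent of the domain. Within such a region, $Y$ and $T$ determine the
local distance from an exact Birkhoff solution up to a constant factor.

\end{document}
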